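\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\por}{\operatorname{por}}
\newcommand{\upor}{\overline{\por}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
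\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}

\title[Entire tangent measures of non-doubling measures]{Non-doubling measures whose tangent measures have entire densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct non-doubling measures on $\R^d$ whose tangent measures all have entire densities of exponential type. Doubling can be made to fail at any rate that is possible for a measure. We prove that the densities cannot all be positive, nor all of subexponential growth, and we characterise upper porosity by tangent measures without a doubling hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Since the work of D. Preiss \cite{Pr} on densities and rectifiability, tangent measures (Definition \ref{deftang}) have been a basic tool for describing the local structure of a measure. They can be far more regular than the measure itself: Preiss \cite[Example 5.9]{Pr} and Freedman and Pitman \cite{FP} found singular measures on $\R$ whose only tangent measures are multiples of Lebesgue measure. A stronger property than singularity is \emph{non-doubling}, which means that
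$$D(\mu,x) := \limsup_{r \searrow 0} \frac{\mu(B(x,2r))}{\mu(B(x,r))} = \infty$$
for $\mu$ almost every $x$. A Baire typical measure is non-doubling, and at almost every point it has every non-zero measure as a tangent measure; this goes back to O'Neil, see \cite{ON,Sa}. In the opposite direction, T. Orponen and T. Sahlsten proved the following.

\begin{thm}[\cite{OS}]\label{OSthm}
For some non-doubling measure on $\R$, all tangent measures are equivalent to Lebesgue measure.
\end{thm}

Their proof shows that each tangent measure has positive lower density and finite upper density outside a discrete set. We know of no later improvement. In this paper we ask how regular the tangent measures of a non-doubling measure can be, and whether regularity is lost when doubling fails quickly. Recall that an entire function $p$ is of \emph{exponential type} if $|p(z)| \leq Ce^{C|z|}$ for some $C$.

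\begin{thm}\label{main}
Let $d \in \N$, and let $\psi \colon (0,1] \to [1,\infty)$ be a non-increasing function with
\begin{equation}\label{div}
\int_0^1 \frac{dr}{r\psi(r)} = \infty.
\end{equation}
There exists a measure $\mu$ with $\spt \mu = \R^d$ such that
\begin{enumerate}
\item for $\mu$ almost every $x \in \R^d$,
$$\limsup_{r \searrow 0} \frac{\mu(B(x,2r))}{\psi(r)\,\mu(B(x,r))} = \infty;$$
\item for every $x \in \R^d$, every $\nu \in \Tan(\mu,x)$ is absolutely continuous, and its density is an entire function of exponential type.
\end{enumerate}
\end{thm}

A non-zero entire function vanishes only on a Lebesgue null subset of $\R^d$, so the case $d = 1$, $\psi \equiv 1$ already contains Theorem \ref{OSthm}. One may also take $\psi(r) = \log(e/r)$. The densities belong to a short explicit list, see Proposition \ref{list}.

It is natural to hope for still better densities: positive ones, say, or polynomials. Our second result excludes both. We say that a measure $\nu$ \emph{grows exponentially} if
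$$\limsup_{R \to \infty} \frac{\log \nu(B(0,R))}{R} > 0.$$

\begin{thm}\label{sharp}
Let $\mu$ be a measure on $\R^d$. The following hold at $\mu$ almost every $x$ with $D(\mu,x) = \infty$.
\begin{enumerate}
\item For every real $N > d$ there is $\nu \in \Tan(\mu,x)$ with
$$\nu(B(0,r)) \leq r^N \nu(B(0,1)) \quad \text{for all } r > 0.$$
\item Some $\nu \in \Tan(\mu,x)$ vanishes on an open half-space or grows exponentially.
\end{enumerate}
\end{thm}

By (1), the densities in Theorem \ref{main} must have zeros of arbitrarily high order. By (2), they cannot all be of exponential type zero, let alone of order less than one. The first part of Theorem \ref{main} is also optimal: condition \eqref{div} is necessary, and ``almost every'' cannot be replaced by ``every'', even if nothing is required of the tangent measures.

\begin{proposition}\label{rate}
Let $\mu$ be a non-zero measure on $\R^d$.
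\begin{enumerate}
\item If $\psi \colon (0,1] \to [1,\infty)$ is non-increasing and the integral in \eqref{div} converges, then $\mu(B(x,2r)) = o(\psi(r)\mu(B(x,r)))$ as $r \searrow 0$, for $\mu$ almost every $x$.
\item There is a point $x \in \spt \mu$ with $D(\mu,x) < \infty$.
\end{enumerate}
\end{proposition}

Part (1) is folklore. Part (2) may be known as well; it implies Sahlsten's result \cite{Sa} that at some point of $\spt \mu$ not every non-zero measure is a tangent measure. We include short proofs of both.

From \cite{OS} we take the plan of redistributing mass repeatedly by a function with a deep well, and of using a Borel--Cantelli lemma to show that almost every point falls into infinitely many wells. The new ingredients of the construction are wells which look analytic at all scales, and a stopping rule under which the expected number of scales spent on a well does not depend on its depth. The proof of Theorem \ref{sharp}(1) is the method of P\'olya peaks from value distribution theory, see \cite{DS}. Under a doubling hypothesis, Guido and Isola \cite{GI} obtained related results on the local dimensions of tangent measures.

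\section{A consequence for porosity}\label{sec:2}

Theorem \ref{sharp} gives a description of upper porosity in terms of tangent measures. For background on the porosity of measures, see \cite{EJJ,MM,MMPZ}.

\begin{definition}
Let $\por(\mu,x,r,\epsilon)$ be the supremum of those $\delta \geq 0$ for which $B(x,r)$ contains a ball of radius $\delta r$ and of $\mu$ measure at most $\epsilon\mu(B(x,r))$. The \emph{upper porosity} of $\mu$ at $x$ is
$$\upor(\mu,x) = \lim_{\epsilon \searrow 0} \limsup_{r \searrow 0} \por(\mu,x,r,\epsilon).$$
\end{definition}

For measures with $D(\mu,x) < \infty$ almost everywhere, Mera and Mor\'an \cite{MM} showed that the upper porosity is positive almost everywhere exactly when, almost everywhere, some tangent measure does not have full support. Answering a question of V. Suomala, Orponen and Sahlsten \cite{OS} showed that this fails for general measures. It turns out that exponential growth is the only further possibility.

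\begin{cor}[to Theorem \ref{sharp}]\label{porosity}
Let $\mu$ be a measure on $\R^d$. For $\mu$ almost every $x$, we have $\upor(\mu,x) > 0$ if and only if some $\nu \in \Tan(\mu,x)$ satisfies $\spt \nu \neq \R^d$ or grows exponentially.
\end{cor}

\begin{proof}
If $D(\mu,x) = \infty$, concentric balls give $\upor(\mu,x) \geq 1/2$. At almost every such point, Theorem \ref{sharp}(2) provides the required $\nu$.

If $x \in \spt \mu$ and $D(\mu,x) < \infty$, every $\nu \in \Tan(\mu,x)$ satisfies $\nu(B(0,2R)) \leq D(\mu,x)\nu(B(0,R))$ for all $R$, and so does not grow exponentially. This is the case treated in \cite{MM}, and we recall the argument. If $\upor(\mu,x) > \delta > 0$, there are $r_i \searrow 0$ and balls $B(y_i,\delta r_i) \subset B(x,r_i)$ of measure at most $\mu(B(x,r_i))/i$. By doubling, a subsequence of $\mu(B(x,r_i))^{-1}T_{x,r_i\sharp}\mu$ converges to a tangent measure, and this vanishes on an open ball of radius $\delta$. Conversely, suppose that $\nu = \lim c_iT_{x,r_i\sharp}\mu \neq 0$ vanishes on $B(y,\rho)$. If $R$ is large, then $\mu(B(x + r_iy,\rho r_i))/\mu(B(x,Rr_i)) \to 0$, whence $\upor(\mu,x) \geq \rho/R$.
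\end{proof}

By Theorem \ref{main}, exponential growth cannot be replaced by superexponential growth in the corollary.

\section{Notation and the construction of $\mu$}\label{sec:3}

All measures in this paper are locally finite Borel measures.

\begin{notations}
We use $B(x,r)$ for closed balls, $U(x,r)$ for open balls, $\ell(I)$ for the length of an interval, $\cL^d$ for Lebesgue measure and $f_\sharp\mu$ for the image of $\mu$ under $f$. The letters $c$ and $C$ stand for positive constants which may change from line to line. In Sections \ref{sec:3}--\ref{sec:6} they are absolute, as are the constants in $O(\cdot)$.

Measures converge \emph{weakly} if the integrals of compactly supported continuous functions converge. A sequence of measures which is bounded on each ball has a weakly convergent subsequence. The map $\nu \mapsto \nu(A)$ is upper semicontinuous for compact $A$ and lower semicontinuous for open $A$, see \cite[Theorems 1.23 and 1.24]{Ma}.
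\end{notations}

\begin{definition}[Tangent measures]\label{deftang}
Put $T_{x,r}(y) = (y-x)/r$. The set $\Tan(\mu,x)$ of \emph{tangent measures} of $\mu$ at $x$ consists of the non-zero weak limits of sequences $c_iT_{x,r_i\sharp}\mu$ with $c_i > 0$ and $r_i \searrow 0$.
\end{definition}

\textit{Construction of $\mu$.} We work on $\R$ until the end of Section \ref{sec:6}. Fix $\psi$ as in Theorem \ref{main}, and let
$$h(y) := 2a\int_0^y \frac{\sin^4 s}{s^3} \, ds,$$
with $a > 0$ chosen so that $h(y) \to 1$ as $y \to \infty$. The function $h$ is even, entire of exponential type, and strictly increasing on $[0,\infty)$. For $y > 0$ it satisfies
\begin{equation}\label{hprop}
h(y) = ay^2(1 + O(y^2)), \qquad 1 - h(y) \leq ay^{-2}, \qquad yh'(y) \leq Ch(y).
\end{equation}
For an integer $k \geq 3$ put
$$t_k := k^{-k}, \qquad u_k(y) := \max\{|y| - t_k,0\}, \qquad \phi_k(y) := \prod_{j=1}^k h(k^ju_k(y)).$$
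Then $\phi_k \colon \R \to [0,1]$ is a Lipschitz and non-decreasing function of $|y|$, and it vanishes exactly on $[-t_k,t_k]$. The idea is that each factor raises the order of vanishing by two, and that the factors act at widely separated scales. At the edge of the gap $[-t_k,t_k]$ the order is so high that a blow-up can only detect an exponential function there.

Let $k_0$ be a large absolute constant, and let $(k_n)_{n \geq 0}$ be a sequence of integers with
\begin{equation}\label{adm}
k_n \leq k_{n+1} \leq k_n + 1.
\end{equation}
The sequence will be chosen in Section \ref{sec:5}. We define locally finite tilings $\cI_n$ of $\R$ by closed dyadic intervals, and positive locally Lipschitz functions $w_n$, such that
\begin{equation}\label{flat}
\ell(I)\Lip(\log w_n|_I) \leq 1/k_n, \qquad I \in \cI_n.
\end{equation}
Start with $\cI_0 = \{[j,j+1] : j \in \mathbb{Z}\}$ and $w_0 \equiv 1$. Fix a Lipschitz function $\chi \colon \R \to [0,1]$ with $\chi(y) = 1$ for $|y| \leq 1/4$ and $\chi(y) = 0$ for $|y| \geq 1/2$.

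Suppose that $\cI_n$ and $w_n$ have been defined. Let $I \in \cI_n$ and $k = k_n$, and let $S_I \colon [-1,1] \to I$ be the increasing affine bijection. Put
\begin{equation}\label{depth}
r_I := \tfrac{9}{20}t_k\ell(I), \qquad \gamma_k := \phi_k(\tfrac{9}{8}t_k), \qquad \delta_I := \frac{\gamma_k}{k\psi(r_I)} \in (0,1/k].
\end{equation}
For $y \in [-1,1]$ define
\begin{align*}
f_I(y) &:= 1 - \chi(y) + \theta_I\chi(y)(\phi_k(y) + \delta_I),\\
w_{n+1}(S_I(y)) &:= f_I(y)\,w_n(S_I(y)),
\end{align*}
where $\theta_I > 0$ is the unique number for which $\int_I w_{n+1} = \int_I w_n$. The function $f_I$ is positive and Lipschitz, and $f_I(y) = 1$ for $|y| \geq 1/2$. Hence $w_{n+1}$ is positive and locally Lipschitz on $\R$.

The \emph{children} of $I$ are the maximal dyadic intervals $J \subset I$ with
\begin{equation}\label{stop}
\ell(J) \leq t_k^2\ell(I) \qquad \text{and} \qquad \ell(J)\Lip(\log w_{n+1}|_J) \leq 1/(k+1).
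\end{equation}
All short enough dyadic subintervals of $I$ satisfy \eqref{stop}, so the children form a finite tiling of $I$. Let $\cI_{n+1}$ be the family of all children of the intervals in $\cI_n$. By \eqref{adm}, the bound \eqref{flat} holds for $n+1$. Note that $\cI_{n+1}$ and $w_{n+1}$ are $1$-periodic and depend only on the terms $k_0,\dots,k_n$ of the sequence.

We define $\mu$ to be the weak limit of the measures $w_n\cL^1$. Its existence is part of Lemma \ref{muprop}.

\section{Auxiliary lemmas}\label{sec:4}

We begin with the functions $\phi_k$. The second part of the following lemma is the source of the analyticity in Theorem \ref{main}.

\begin{definition}\label{defE}
Let $\cE$ be the family of functions
$$z \mapsto b_0 + b_1q(\alpha + \beta z), \qquad b_0,b_1 \geq 0, \quad \alpha,\beta \in \R,$$
where $q(y)$ is one of $e^y$, $y^{2m}$ and $y^{2m}h(y)$, with $m = 0,1,2,\dots$
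\end{definition}

The members of $\cE$ are entire of exponential type, and $\cE$ is invariant under real affine changes of the variable.

\begin{lemma}\label{phiprop}
The functions $\phi_k$ have the following properties.
\begin{enumerate}
\item We have $\int_\R (1 - \phi_k) \leq C/k$. Moreover, $1 - \phi_k(y) \leq C/k$ for $|y| \geq 1/4$, and $|\phi_k'(y)| \leq Ck\phi_k(y)/u_k(y)$ for $|y| > t_k$.
\item Let
$$g_i(z) = a_i + b_i\phi_{k(i)}(y_i + s_iz),$$
where $k(i) \to \infty$, $a_i,b_i \geq 0$, $y_i \in \R$ and $s_i > 0$. If $\sup_i \int_{-1}^1 g_i < \infty$, then a subsequence of $(g_i)$ converges in $L^1_{\mathrm{loc}}(-1,1)$ to a member of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{hprop}, we have $1 - \phi_k \leq \sum_j a(k^ju_k)^{-2} \leq 2a(ku_k)^{-2}$. Together with $1 - \phi_k \leq 1$, this gives the first two bounds. The third follows from \eqref{hprop} by logarithmic differentiation.

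(2) We pass to subsequences freely and mostly omit the index $i$. The numbers $a_i$ are bounded, so it is enough to treat $a_i = 0$ and to obtain a limit with $b_0 = 0$. By symmetry we may assume that $y \geq 0$. We may also assume that $\sigma := u_k(y + s) > 0$, since otherwise $g$ vanishes on $[-1,1]$. For $z \in [-1,1]$ write
$$V(z) := \frac{u_k(y + sz)}{\sigma}, \qquad \Phi(z) := \frac{\phi_k(y + sz)}{\phi_k(y + s)} = \prod_{j=1}^k \frac{h(k^j\sigma V(z))}{h(k^j\sigma)}.$$
Both functions take values in $[0,1]$, and $g = g(1)\Phi$. Also $V(1) = 1$, and $V$ is $\beta$-Lipschitz with $\beta := s/\sigma$.

Let $m$ be the number of indices $j \in \{1,\dots,k\}$ with $k^j\sigma \leq k^{-1/2}$. Since $\sum_{j \leq m}(k^j\sigma)^2 \leq 2/k$, the first formula in \eqref{hprop} gives
\begin{equation}\label{factor}
\Phi = (1 + O(1/k))\,V^{2m}PQ.
\end{equation}
Here $P$ is the factor of index $m+1$ and $Q$ is the product of the factors of index $j \geq m+2$, with missing factors read as $1$. Both are non-decreasing functions of $V$. For $j \geq m+2$ we have $k^j\sigma > k^{j-m-3/2}$, so the other two estimates in \eqref{hprop} yield
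\begin{equation}\label{PQ}
V^C \leq P \leq 1, \qquad 1 - \frac{2a}{kV^2} \leq Q \leq 1.
\end{equation}
There are three cases.

\textit{Suppose that $m$ is constant.} Then $\sigma > k^{-m-3/2}$ for large $i$, so $t_k/\sigma \to 0$. Since $y + s = \sigma + t_k$, we may assume that $y/\sigma \to \alpha_0$ and $\beta \to \beta_0$, where $\alpha_0 + \beta_0 = 1$. Hence $V(z) \to V_0(z) := |\alpha_0 + \beta_0z|$, and $V_0$ has at most one zero. We may also assume that $k^{m+1}\sigma \to \lambda \in [0,\infty]$. Where $V_0 > 0$, we have $Q \to 1$, and $P$ tends to
$$V_0^2, \qquad h(\lambda V_0)/h(\lambda) \qquad \text{or} \qquad 1,$$
according as $\lambda = 0$, $0 < \lambda < \infty$ or $\lambda = \infty$. As $h$ is even, $\Phi$ converges boundedly almost everywhere to a non-zero function of the required form. In particular $\int_{-1}^1\Phi$ stays away from zero, so the numbers $g_i(1)$ are bounded. The claim follows.

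\textit{Suppose that $m \to \infty$ and $m\beta \to \kappa < \infty$.} Then $\beta \to 0$, so $V \to 1$ uniformly. In particular $V > 0$ on $[-1,1]$ for large $i$, which forces $V(z) = 1 - \beta(1 - z)$. By \eqref{factor} and \eqref{PQ} we have $\Phi(z) \to e^{2\kappa(z-1)}$, and we conclude as before.

\textit{Suppose that $m \to \infty$ and $m\beta \to \infty$.} Fix $0 < \epsilon < 1/2$, and let $|z| \leq 1 - 2\epsilon$ and $1 - \epsilon \leq z' \leq 1$. Since $y \geq 0$, we have $V(z) \leq V(1 - 2\epsilon)$. Hence either $V(z) = 0$, in which case $g(z) = 0$, or
$$V(z') \geq V(1 - 2\epsilon) + \epsilon\beta \geq (1 + \epsilon\beta)V(z).$$
In both cases \eqref{factor} gives $g(z) \leq C(1 + \epsilon\beta)^{-2m}g(z')$. Averaging over $z'$, we obtain
$$\sup_{|z| \leq 1 - 2\epsilon} g(z) \leq \frac{C}{\epsilon}(1 + \epsilon\beta)^{-2m}\int_{-1}^1 g \longrightarrow 0.$$
So the limit is the zero function.
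\end{proof}

The next two lemmas are valid for every sequence $(k_n)$ satisfying \eqref{adm}. The first concerns one step of the construction. Write $\Delta_k(y) := \bigl||y| - t_k\bigr|$.

\begin{lemma}\label{fprop}
Let $I \in \cI_n$ and $k = k_n$.
\begin{enumerate}
\item On $[-1,1]$ we have $f_I = (1 + O(1/k))(\phi_k + \delta_I)$. In particular, $f_I \leq 2$ and $\int_{-1}^1|f_I - 1| \leq C/k$.
\item If $J$ is a child of $I$ and $S_I(y) \in J$, then $\ell(J) \geq \frac{1}{2}t_k^2\Delta_k(y)\ell(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{flat}, the function $w := w_n \circ S_I$ is constant up to a factor $1 + O(1/k)$. Lemma \ref{phiprop}(1) and the bound $\delta_I \leq 1/k$ therefore give
$$\theta_I = \frac{\int \chi w}{\int \chi(\phi_k + \delta_I)w} = 1 + O(1/k).$$
They also give $\phi_k + \delta_I = 1 + O(1/k)$ wherever $\chi \neq 1$. Thus
$$\frac{f_I}{\phi_k + \delta_I} = \theta_I\chi + \frac{1 - \chi}{\phi_k + \delta_I} = 1 + O(1/k).$$
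The remaining claims follow from Lemma \ref{phiprop}(1), since $k_0$ is large.

(2) For $|y| < 1/4$ we have $(\log f_I)' = \phi_k'/(\phi_k + \delta_I)$. For $|y| > 1/4$ we have $f_I \geq 1/2$ and $|f_I'| \leq Ck$ almost everywhere. By Lemma \ref{phiprop}(1) and \eqref{flat}, it follows that
$$|(\log w_{n+1} \circ S_I)'| \leq Ck/\Delta_k \quad \text{almost everywhere on } [-1,1].$$
Let $J' \subset I$ be the dyadic parent of $J$, and suppose that $\ell(J') \leq t_k^2\Delta_k(y)\ell(I)$. Then $\Delta_k \geq \Delta_k(y)/2$ on $S_I^{-1}(J')$, and so
$$\ell(J')\Lip(\log w_{n+1}|_{J'}) \leq Ckt_k^2 \leq 1/(k+1).$$
Thus $J'$ satisfies \eqref{stop}, contrary to the maximality of $J$.
\end{proof}

We now show that the later steps barely affect the mass of an interval which contains an endpoint of generation $n$. No summability of the errors $1/k_n$ is needed.

\begin{lemma}\label{muprop}
The measures $w_n\cL^1$ converge weakly to a non-atomic measure $\mu$, and $\mu(I) = \int_I w_n$ for $I \in \cI_n$. If a compact interval $W$ contains an endpoint of an interval of $\cI_n$, then
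$$\mu(W) = (1 + O(1/k_n))\int_W w_n.$$
\end{lemma}

\begin{proof}
Put $G_m(y) = \int_0^y w_m$. By the choice of the numbers $\theta_I$, the functions $G_m,G_{m+1},\dots$ agree at the endpoints of the intervals of $\cI_m$. Fix $y \in \R$ and nested intervals $I_m \in \cI_m$ containing $y$. Lemma \ref{fprop}(1), \eqref{flat} and \eqref{stop} give
\begin{equation}\label{geom}
\begin{aligned}
|G_{m+1}(y) - G_m(y)| &\leq Ck_m^{-1}w_m(y)\ell(I_m),\\
w_{m+1}(y)\ell(I_{m+1}) &\leq \tfrac{1}{2}w_m(y)\ell(I_m).
\end{aligned}
\end{equation}
So $G_m$ converges uniformly to a continuous non-decreasing function $G$, and the first assertion holds with $\mu = dG$.

For the second, we split $W$ in two and assume that its endpoints are $b$ and $y$, where $b$ is an endpoint of an interval of $\cI_n$. Then $G(b) = G_n(b)$. Unless $y$ lies in the middle half of $I_m$, we have $G_{m+1}(y) = G_m(y)$ and $w_{m+1}(y) = w_m(y)$. Let $m \geq n$ be the first index for which $y$ does lie in the middle half of $I_m$; if there is none, then $G(y) = G_n(y)$ and we are done. By \eqref{geom},
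$$|G(y) - G_n(y)| = |G(y) - G_m(y)| \leq Ck_n^{-1}w_n(y)\ell(I_m).$$
As $b$ is not interior to $I_m$, the interval $W \cap I_m$ has length at least $\ell(I_m)/4$. On this interval $w_n \geq w_n(y)/2$ by \eqref{flat}. Hence $w_n(y)\ell(I_m) \leq 8\int_W w_n$, which proves the lemma.
\end{proof}

In particular, every interval of every $\cI_n$ has positive measure, so $\spt \mu = \R$.

\section{The rate of non-doubling of $\mu$}\label{sec:5}

For $I \in \cI_n$ and $k = k_n$, let $H_I$ be the union of the children of $I$ contained in $S_I([-t_k/10,t_k/10])$. Put $H_n := \bigcup_{I \in \cI_n} H_I$. Part (1) of Theorem \ref{main} rests on the following lemma.

\begin{lemma}\label{wells}
There is a sequence $k_n \to \infty$ satisfying \eqref{adm} for which $\mu$ almost every point belongs to infinitely many of the sets $H_n$.
\end{lemma}

Assume this for the moment, and fix such a sequence. Let $I \in \cI_n$, $k = k_n$ and $x \in H_I$. By the choice of $r_I$ in \eqref{depth},
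$$B(x,r_I) \subset S_I([-t_k,t_k]) \qquad \text{and} \qquad B(x,\tfrac{3}{2}r_I) \supset S_I([\tfrac{9}{8}t_k,\tfrac{5}{4}t_k]).$$
The two images under $S_I$ are longer than any child of $I$, so Lemma \ref{muprop} applies to them with $n+1$ in place of $n$. We have $\phi_k = 0$ on $[-t_k,t_k]$ and $\phi_k \geq \gamma_k$ on $[\frac{9}{8}t_k,\frac{5}{4}t_k]$. Hence Lemma \ref{fprop}(1) and \eqref{flat} give
$$\frac{\mu(B(x,\frac{3}{2}r_I))}{\mu(B(x,r_I))} \geq \frac{c\gamma_k}{\delta_I} = ck_n\psi(r_I).$$
It follows that
\begin{equation}\label{threehalves}
\limsup_{r \searrow 0} \frac{\mu(B(x,\frac{3}{2}r))}{\psi(r)\,\mu(B(x,r))} = \infty \qquad \text{for $\mu$ almost every } x \in \R.
\end{equation}

\begin{proof}[Proof of Lemma \ref{wells}]
We choose the sequence in constant blocks. Suppose that $k_n$ has been fixed for $n < N$. Let $k = k_{N-1} + 1$, or $k = k_0$ if $N = 0$. Run the construction with the provisional choice $k_n = k$ for all $n \geq N$, and regard the resulting measure $\tilde\mu$ as a probability measure on $[0,1]$. Let $\cF_n$ be the $\sigma$-algebra generated by $\cI_n$. Almost every $x$ lies in a unique interval $I_n(x) \in \cI_n$, and we put
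$$\xi_n(x) := \log\frac{\ell(I_n(x))}{\ell(I_{n+1}(x))} \geq 0.$$
If $J$ is a child of $I$, then $\tilde\mu(J)/\tilde\mu(I) \leq C\ell(J)/\ell(I)$ by Lemma \ref{fprop}(1) and \eqref{flat}. So Lemma \ref{fprop}(2) gives, for $n \geq N$,
$$\E(\xi_n^2 \mid \cF_n) \leq C\int_{-1}^1 \Big(\log\frac{2}{t_k^2\Delta_k(y)}\Big)^2 dy =: A^2 < \infty.$$
The essential point is that $A$ depends on $k$ alone, and not on the numbers $\delta_I$.

The partial sums of $\sum_{n > N} (\xi_n - \E(\xi_n \mid \cF_n))/n$ form a martingale bounded in $L^2$, so the series converges almost surely. By Kronecker's lemma,
$$\limsup_{n \to \infty} \frac{1}{n}\log\frac{1}{\ell(I_n(x))} = \limsup_{n \to \infty} \frac{\xi_0 + \dots + \xi_{n-1}}{n} \leq A$$
almost surely. Thus, almost surely, $r_{I_n(x)} \geq e^{-2An}$ for all large $n$.

For $I \in \cI_n$ with $n \geq N$, the set $H_I$ has length at least $ct_k\ell(I)$, so $\tilde\mu(H_I) \geq ct_k\delta_I\tilde\mu(I)$. Therefore, almost surely for all large $n$,
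$$\tilde\mu(H_n \mid \cF_n) \geq \frac{ct_k\gamma_k}{k\,\psi(e^{-2An})}.$$
The sum of the right hand side over $n$ diverges, by \eqref{div} and the monotonicity of $\psi$. L\'evy's Borel--Cantelli lemma \cite[Section 12.15]{Wi} says that events $H_n \in \cF_{n+1}$ occur infinitely often almost surely on the set where $\sum_n \tilde\mu(H_n \mid \cF_n) = \infty$. Hence there is $N' > N$ with
\begin{equation}\label{block}
\tilde\mu\Big([0,1] \setminus \bigcup_{N \leq n < N'} H_n\Big) < 2^{-k}.
\end{equation}

We now fix $k_n = k$ for $N \leq n < N'$ and proceed to the next block. The left hand side of \eqref{block} is determined by $k_0,\dots,k_{N'-1}$, so \eqref{block} also holds for the final measure $\mu$. Since $\sum_k 2^{-k} < \infty$, the lemma follows from the first Borel--Cantelli lemma and periodicity.
\end{proof}

\section{The tangent measures of $\mu$}\label{sec:6}

Let $\mu$ be built from the sequence in Lemma \ref{wells}. We prove part (2) of Theorem \ref{main} in a more precise form.

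\begin{proposition}\label{list}
If $x \in \R$ and $\nu \in \Tan(\mu,x)$, then $\nu = p\cL^1$ for some $p$ in the family $\cE$ of Definition \ref{defE}.
\end{proposition}

\begin{proof}
It suffices to show that each $\nu \in \Tan(\mu,x)$ agrees on $(-1,1)$ with $p\cL^1$ for some $p \in \cE$. Indeed, applying this to the tangent measures $T_{0,R\sharp}\nu$, we find that $\nu$ has a density $p_R \in \cE$ on each interval $(-R,R)$. By the identity theorem, $p_R$ does not depend on $R$.

\textit{Suppose that $x$ is an endpoint of an interval of some $\cI_n$.} Then it is an endpoint in every generation $m \geq n$, and $w_m(x) = w_n(x)$. Since $w_m$ is continuous, Lemma \ref{muprop} shows that
$$\limsup_{W \ni x,\ \ell(W) \to 0} \Big|\frac{\mu(W)}{\ell(W)} - w_n(x)\Big| \leq \frac{Cw_n(x)}{k_m},$$
where $W$ runs over compact intervals. Letting $m \to \infty$, we conclude that $r^{-1}T_{x,r\sharp}\mu \to w_n(x)\cL^1$ as $r \searrow 0$. So $\nu$ is a multiple of $\cL^1$.

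\textit{Suppose that $x$ is not such an endpoint.} Write $\nu = \lim \nu_i$ with $\nu_i = c_iT_{x,r_i\sharp}\mu$, and note that $\sup_i \nu_i([-1,1]) < \infty$. For large $i$, let $n = n(i)$ be the largest integer such that $B(x,r_i)$ lies in the interior of some $I \in \cI_n$. Then $n(i) \to \infty$, and so $k(i) := k_{n(i)} \to \infty$.

By the maximality of $n$, the interval $B(x,r_i)$ contains an endpoint $b$ of an interval of $\cI_{n+1}$. Up to endpoints, every interval $W \subset B(x,r_i)$ is a union or a difference of two subintervals of $B(x,r_i)$ ending at $b$. Applying Lemma \ref{muprop} to these, and to $B(x,r_i)$ itself, we get
$$\Big|\mu(W) - \int_W w_{n+1}\Big| \leq \frac{C}{k(i)}\int_{B(x,r_i)} w_{n+1} \leq \frac{C}{k(i)}\mu(B(x,r_i)).$$
On the other hand, Lemma \ref{fprop}(1) and \eqref{flat} show that, on $I$,
$$w_{n+1} = (1 + O(1/k(i)))\,\frac{\mu(I)}{\ell(I)}\,(\delta_I + \phi_{k(i)} \circ S_I^{-1}).$$
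After rescaling, we obtain functions $g_i$ of the form considered in Lemma \ref{phiprop}(2) such that
$$\Big|\nu_i(W) - \int_W g_i\Big| \leq \frac{C}{k(i)}\nu_i([-1,1]) \longrightarrow 0$$
for all intervals $W \subset [-1,1]$. In particular the integrals $\int_{-1}^1 g_i$ are bounded. By Lemma \ref{phiprop}(2), there is $p \in \cE$ such that, along a subsequence, $\nu_i(W) \to \int_W p$ for all compact intervals $W \subset (-1,1)$. Hence $\nu = p\cL^1$ on $(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d = 1$, combine \eqref{threehalves} and Proposition \ref{list}. For $d > 1$, take $\mu \times \cL^{d-1}$ and write $x = (x_1,x')$. Part (1) follows from \eqref{threehalves} and the inclusions
$$B(x,r) \subset B(x_1,r) \times B(x',r), \qquad B(x,2r) \supset B(x_1,\tfrac{3}{2}r) \times B(x',r).$$
For part (2), observe that
$$c_iT_{x,r_i\sharp}(\mu \times \cL^{d-1}) = (c_ir_i^{d-1}T_{x_1,r_i\sharp}\mu) \times \cL^{d-1}.$$
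If these measures converge weakly, then so do the first factors, as one sees by testing with product functions. Thus every tangent measure has a density $z \mapsto p(z_1)$ with $p \in \cE$.
\end{proof}

\section{Sharpness}\label{sec:7}

From now on, $\mu$ is an arbitrary non-zero measure on $\R^d$, and constants may depend on $d$.

\begin{proof}[Proof of Theorem \ref{sharp}\emph{(1)}]
By the differentiation theorem \cite[Theorem 2.12]{Ma}, we have $\liminf_{r \searrow 0} r^{-d}\mu(B(x,r)) > 0$ for $\mu$ almost every $x$. Fix such a point with $D(\mu,x) = \infty$, and put $g(r) = r^{-N}\mu(B(x,r))$. Then $g(r) \to \infty$ as $r \searrow 0$, and there are radii $\rho_i \searrow 0$ with $\rho_i \leq 1/2$ and $g(\rho_i)/g(2\rho_i) \to 0$.

The function $g$ is upper semicontinuous, so it attains its maximum over $[\rho_i,1]$ at some point $r_i$. Since $g(r_i) \to \infty$, we have $r_i \to 0$. Let $\nu_i = \mu(B(x,r_i))^{-1}T_{x,r_i\sharp}\mu$. Fix $r > 0$, and let $i$ be so large that $rr_i \leq 1$. If $rr_i \geq \rho_i$, then $\nu_i(B(0,r)) \leq r^N$. Otherwise
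$$\nu_i(B(0,r)) \leq \Big(\frac{\rho_i}{r_i}\Big)^N\frac{g(\rho_i)}{g(r_i)} \leq \frac{g(\rho_i)}{g(2\rho_i)}.$$
Hence $\limsup_i \nu_i(B(0,r)) \leq r^N$. A subsequence of $(\nu_i)$ therefore converges to a measure $\nu$ with $\nu(B(0,1)) \geq 1$ and $\nu(U(0,r)) \leq r^N$ for all $r > 0$. This is the required tangent measure.
\end{proof}

For part (2), let $\cM$ be the space of non-zero measures on $\R^d$ with the weak topology. It is an open subset of a complete separable metric space, see \cite[Lemma 14.13 and Remark 14.15]{Ma}. So Baire's theorem holds in its closed subsets, and $\Tan(\mu,x)$ is closed in $\cM$. We will deduce part (2) from the following statement.

\begin{proposition}\label{cone}
Let $\cC \subset \cM$ be closed and invariant under all the maps $\nu \mapsto cT_{y,r\sharp}\nu$ with $c,r > 0$ and $y \in \R^d$. Suppose that no member of $\cC$ grows exponentially, and that for every $\epsilon > 0$ some $\nu \in \cC$ satisfies $\nu(B(0,1)) < \epsilon\nu(B(0,2))$. Then some member of $\cC$ vanishes on an open half-space.
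\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}\emph{(2)}]
By a theorem of Preiss, see \cite[Theorem 2.12]{Pr} or \cite[Theorem 14.16]{Ma}, $\mu$ almost every $x$ has the following property: if $\nu \in \Tan(\mu,x)$ and $z \in \spt \nu$, then $T_{z,1\sharp}\nu \in \Tan(\mu,x)$. Fix such an $x$ at which part (1) holds, and let $\cC$ consist of all translates of the measures in $\Tan(\mu,x)$. This family has the invariance required in Proposition \ref{cone}.

To see that $\cC$ is closed, let $\nu_i \in \cC$ converge to $\nu \in \cM$. Choose $z \in \spt \nu$ and $z_i \in \spt \nu_i$ with $z_i \to z$. The measures $T_{z_i,1\sharp}\nu_i$ belong to $\Tan(\mu,x)$, and hence so does their limit $T_{z,1\sharp}\nu$. Thus $\nu \in \cC$.

By part (1) and a dilation, $\cC$ contains measures for which $\nu(B(0,1))/\nu(B(0,2))$ is arbitrarily small. By Proposition \ref{cone}, some member of $\cC$ grows exponentially or vanishes on an open half-space. Both properties are preserved by translations.
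\end{proof}

The proof of Proposition \ref{cone} uses the following way of selecting convergent sequences.

\begin{definition}[Peaks]
Suppose that $\nu \in \cM$ does not grow exponentially, and let $s > 0$. A \emph{peak of $\nu$ at scale $s$} is a point $z \in \R^d$ which maximises $e^{-|z|/s}\nu(B(z,s))$. For such a point we write
$$\nu^{z,s} := \nu(B(z,s))^{-1}T_{z,s\sharp}\nu.$$
\end{definition}

Peaks exist, because the function to be maximised is upper semicontinuous and tends to zero at infinity. With $\zeta = z/s$, maximality gives
\begin{equation}\label{peak}
\nu^{z,s}(B(0,1)) = 1, \qquad \nu^{z,s}(B(y,1)) \leq e^{|\zeta + y| - |\zeta|} \leq e^{|y|}, \quad y \in \R^d.
\end{equation}
So every sequence of measures of this form has a subsequence converging in $\cM$. If moreover $|\zeta| \to \infty$ along the sequence, then all its limit points lie in the set $\cK$ of measures $\tau$ which satisfy, for some unit vector $v$,
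\begin{equation}\label{defK}
\tau(B(0,1)) \geq 1 \qquad \text{and} \qquad \tau(U(y,1)) \leq e^{y \cdot v}, \quad y \in \R^d.
\end{equation}
The set $\cK$ is a compact subset of $\cM$.

\begin{proof}[Proof of Proposition \ref{cone}]
A measure in $\cK$ decays exponentially in a half-space, so it is enough to find one in $\cC$ which has a non-zero blow-down. For this we make the assumption of subexponential growth uniform on a suitable part of $\cC$.

\textit{Step 1: $\cC$ meets $\cK$.} Let $0 < s < 1$ and $\nu \in \cC$. Covering $B(0,2)$ by balls of radius $s$ centred in it, we see that
$$\max_z e^{-|z|/s}\nu(B(z,s)) \geq cs^de^{-2/s}\nu(B(0,2)).$$
We may choose $\nu \in \cC$ for which the right hand side exceeds $\nu(B(0,1))$. A peak $z$ of $\nu$ at scale $s$ then satisfies $|z| > 1 - s$. As $s \to 0$ we have $|z|/s \to \infty$, so the corresponding measures $\nu^{z,s} \in \cC$ have a limit point in $\cC \cap \cK$.

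\textit{Step 2: a uniform growth bound.} Let $\cG$ be the semigroup of the maps $\nu \mapsto cT_{y,r\sharp}\nu$ with $c > 0$, $y \in \R^d$ and $r \geq 1$. Consider the closed $\cG$-invariant subsets of $\cC$ which meet $\cK$. By Step 1, the compactness of $\cK$ and Zorn's lemma, there is a minimal such set $\cX$. By minimality, the $\cG$-orbit of each $\nu \in \cX \cap \cK$ is dense in $\cX$.

The sets
$$\cX_n := \{\nu \in \cX : \nu(U(0,R)) \leq e^{R/10}\nu(B(0,n)) \text{ for all } R > 0\}, \qquad n \in \N,$$
are closed. They cover $\cX$, since no member of $\cX$ grows exponentially. By Baire's theorem, some $\cX_n$ contains a non-empty set $\cU$ which is open in $\cX$. The relatively open sets $\{\nu \in \cX : g(\nu) \in \cU\}$, $g \in \cG$, cover the compact set $\cX \cap \cK$. Let $\cV$ be the union of a finite subcover, and let $L$ exceed $|y| + rn$ for each of the finitely many pairs $(y,r)$ involved.

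If $\nu \in \cV$, then $cT_{y,r\sharp}\nu \in \cX_n$ for one of these pairs and some $c > 0$. We have $B(y,rn) \subset B(0,L)$, and $B(0,R) \subset U(y,r(R + L))$ because $r \geq 1$. Therefore
\begin{equation}\label{uniform}
\nu(B(0,R)) \leq e^{(R + L)/10}\nu(B(0,L)), \qquad \nu \in \cV, \ R > 0.
\end{equation}

\textit{Step 3: blowing down.} Fix $\nu \in \cX \cap \cK$, with unit vector $v$ as in \eqref{defK}. For $j \in \N$, let $z_j$ be a peak of $\nu$ at scale $2^j$, and put
$$\zeta_j := 2^{-j}z_j, \qquad M_j := \nu(B(z_j,2^j)), \qquad \nu_j := \nu^{z_j,2^j} \in \cX.$$
We claim that $(\zeta_j)$ has a bounded subsequence. If not, all limit points of the relatively compact sequence $(\nu_j)$ lie in $\cX \cap \cK$, so $\nu_j \in \cV$ for large $j$. By \eqref{peak} and \eqref{uniform}, there is then a constant $C_1$ such that, for large $j$,
$$\frac{M_{j+1}}{M_j} = \nu_j(B(2\zeta_{j+1} - \zeta_j,2)) \leq C_1\exp\Big(\frac{2|\zeta_{j+1}| + |\zeta_j|}{10}\Big).$$
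Comparing the peak $z_{j+1}$ with the point $z_j$ at scale $2^{j+1}$, we also have
$$e^{-|\zeta_{j+1}|}M_{j+1} \geq e^{-|\zeta_j|/2}M_j.$$
Together these give $|\zeta_{j+1}| \leq \frac{3}{4}|\zeta_j| + \frac{5}{4}\log C_1$ for large $j$. So $(\zeta_j)$ is bounded, and this contradiction proves the claim.

Along a subsequence, both $\zeta_j$ and $\nu_j$ converge. Hence the measures
$$M_j^{-1}T_{0,2^j\sharp}\nu = T_{-\zeta_j,1\sharp}\nu_j$$
converge along it to some $\tau \in \cC$. Comparing $z_j$ with the origin gives $M_j \geq \nu(B(0,2^j)) \geq 1$. Let $O$ be a bounded open set on which $y \cdot v \leq -\epsilon < 0$. The set $2^jO$ is covered by $C_O2^{jd}$ open unit balls centred in it, so \eqref{defK} yields
$$\tau(O) \leq \limsup_{j \to \infty} \nu(2^jO) \leq \lim_{j \to \infty} C_O2^{jd}e^{-\epsilon 2^j} = 0.$$
Thus $\tau$ vanishes on the half-space $\{y : y \cdot v < 0\}$.
\end{proof}

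This finishes the proof of Theorem \ref{sharp}, and only Proposition \ref{rate} remains.

\begin{proof}[Proof of Proposition \ref{rate}]
(1) Let $0 < r \leq 1$ and $R > 0$. Partition $\R^d$ into half-open cubes $Q$ of diameter $r$, and let $Q^*$ be the closed $4r$-neighbourhood of $Q$. For $x \in Q$ we have $Q \subset B(x,r)$ and $B(x,4r) \subset Q^*$. The sets $Q^*$ have bounded overlap, so
$$\int_{B(0,R)} \frac{\mu(B(x,4r))}{\mu(B(x,r))} \, d\mu(x) \leq \sum_{Q \cap B(0,R) \neq \varnothing} \mu(Q^*) \leq C\mu(B(0,R + 5)).$$
By assumption, $\sum_j 1/\psi(2^{-j}) < \infty$. Hence, for $\mu$ almost every $x$,
$$\sum_{j \geq 0} \frac{\mu(B(x,2^{-j+1}))}{\psi(2^{-j})\,\mu(B(x,2^{-j-1}))} < \infty.$$
The $j$th term dominates $\mu(B(x,2r))/(\psi(r)\mu(B(x,r)))$ for $2^{-j-1} \leq r \leq 2^{-j}$, and the claim follows.

(2) Multiplying $\mu$ by a positive continuous function changes neither $\spt \mu$ nor $D(\mu,\cdot)$, so we may assume that $\mu$ is finite. Put $r_n = 2^{-n}$ and $x_0 = 0$. For $n \geq 1$, let $x_n$ maximise
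$$y \mapsto e^{-|y - x_{n-1}|/r_n}\mu(B(y,r_n)),$$
and put $M_n = \mu(B(x_n,r_n)) > 0$. As in \eqref{peak},
\begin{equation}\label{peak2}
\mu(B(y,r_n)) \leq e^{|y - x_n|/r_n}M_n, \qquad y \in \R^d.
\end{equation}
Write $\eta_n = |x_{n+1} - x_n|/r_n$. Some ball of radius $r_{n+1}$ centred in $B(x_n,r_n)$ has measure at least $cM_n$. So the choice of $x_{n+1}$ and \eqref{peak2} give
$$ce^{-2}M_n \leq e^{-2\eta_n}M_{n+1} \leq e^{-\eta_n}M_n.$$
Thus $\eta_n \leq C$. It follows that $x_n$ converges to a point $x$, and that $B(x_n,r_n) \subset B(x,Ar_n)$ for a constant $A$ depending only on $d$. In particular $x \in \spt \mu$. Finally, \eqref{peak2} gives
$$\mu(B(x,4Ar_n)) \leq CM_n \leq C\mu(B(x,Ar_n)), \qquad n \geq 1,$$
and so $D(\mu,x) \leq C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} D. Drasin and D. F. Shea, \emph{P\'olya peaks and the oscillation of positive functions}, Proc. Amer. Math. Soc. \textbf{34} (1972), 403--411.

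\bibitem{EJJ} J.-P. Eckmann, E. J\"arvenp\"a\"a and M. J\"arvenp\"a\"a, \emph{Porosities and dimensions of measures}, Nonlinearity \textbf{13} (2000), 1--18.

\bibitem{FP} D. Freedman and J. Pitman, \emph{A measure which is singular and uniformly locally uniform}, Proc. Amer. Math. Soc. \textbf{108} (1990), 371--381.

\bibitem{GI} D. Guido and T. Isola, \emph{Tangential dimensions II. Measures}, arXiv:math/0405174.

\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MM} M. E. Mera and M. Mor\'an, \emph{Attainable values for upper porosities of measures}, Real Anal. Exchange \textbf{26} (2000/01), 101--115.

\bibitem{MMPZ} M. E. Mera, M. Mor\'an, D. Preiss and L. Zaj\'{\i}\v{c}ek, \emph{Porosity, $\sigma$-porosity and measures}, Nonlinearity \textbf{16} (2003), 247--255.

\bibitem{ON} T. O'Neil, \emph{A measure with a large set of tangent measures}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2217--2220.

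\bibitem{OS} T. Orponen and T. Sahlsten, \emph{Tangent measures of non-doubling measures}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 555--569; arXiv:1105.2531.

\bibitem{Pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) \textbf{125} (1987), 537--643.

\bibitem{Sa} T. Sahlsten, \emph{Tangent measures of typical measures}, arXiv:1203.4221.

\bibitem{Wi} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
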